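# The maximal number variance on symmetric spaces with property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Byléhn proved that the number variance of an invariant random measure on a higher rank symmetric space is $o(\mathrm{Vol}^{2-\delta})$ for some $\delta>0$. We determine the exact maximal order of growth for every simple Lie group with property (T). We also identify the leading constant for every random measure, and show that a mixing point process attains the maximal order. The main step is to determine the pointwise largest nonconstant positive definite spherical function.

## 1. Introduction

Let $G$ be a connected noncompact simple Lie group with finite centre and real rank $n$. Let $X=G/K$ be its symmetric space, $B_r$ the ball of radius $r$ about the origin, and $V(r)$ its volume. Let $\xi$ be a $G$-invariant random measure with $\mathbb E\,\xi(B_r)^2<\infty$, and put $\mathrm{NV}(r)=\operatorname{Var}\xi(B_r)$. By [BB, Theorem 1.1] there is a Radon measure $\sigma$ on the positive definite spherical functions such that
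$$\operatorname{Var}\xi(f)=\int|\hat f|^2\,d\sigma \tag{1}$$
for bounded, compactly supported, $K$-invariant $f$.

### Previous results

For $n\ge2$, [BB, Theorem 1.3] gives $\mathrm{NV}(r)=o(V(r)^{2-\delta})$ for some $\delta=\delta(G)>0$. For $\mathrm{SL}_3(\mathbb R)$ its proof yields the exponent $23/12+\varepsilon$. I know of no later improvement. The statement requires $\sigma(\{1\})=0$, which holds for ergodic $\xi$ but fails for a random multiple of the volume measure.

Uniform pointwise bounds for spherical functions are due to Oh [O], and they are optimal for special linear and symplectic groups. Gorodnik, Nevo and Yehoshua [GNY] applied them to averages over balls. Li [L], Li–Zhu [LZ] and Loke–Savin [LS] found optimal decay rates for general unitary representations of many further groups.

### New results

Let $\Sigma$ be the restricted root system, with multiplicities $m_\gamma$, Weyl group $W$, half-sum $\rho$, highest root $\theta$ and closed chamber $\mathfrak a^+$. Write $\varphi_\lambda(g)=\int_Ke^{(\lambda-\rho)H(gk)}dk$, so that $\varphi_\rho=1$. Define $\lambda_G=\rho-\eta_G$ by the table below, and put $\Phi=\varphi_{\lambda_G}$.

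In types $B$, $C$, $BC$, the roots $e_i\pm e_j$, $e_i$, $2e_i$ have multiplicities $a$, $2b$, $c$. In type $F_4$ the long roots are $\pm e_i\pm e_j$, and the short roots have multiplicity $a$. The symbol $x^{[k]}$ means $x$ repeated $k$ times.

| $G$, up to local isomorphism | $(a,b,c)$ | $\eta_G$ |
|---|---|---|
| type $A_n$, $n\ge2$, multiplicity $m$ | | $\frac m2\sum_{i\le (n+1)/2}(e_i-e_{n+2-i})$ |
| type $D_n$ ($n\ge4$) or $E_n$, multiplicity $m$ | | $m\omega_0$, with $\omega_0$ the fundamental weight of the branch node |
| $\mathrm{SO}_{2n+1}(\mathbb C)$ | $(2,1,0)$ | $(2^{[n-2]},1,0)$ |
| $\mathrm{SO}(n+1,n)$ | $(1,\frac12,0)$ | $(1^{[n-1]},0)$ |
| $\mathrm{SO}(p,n)$, $p\ge n+2$ | $(1,\frac{p-n}2,0)$ | $(1^{[n]})$ |
| $\mathrm{Sp}_{2n}(\mathbb R)$; $\mathrm{Sp}_{2n}(\mathbb C)$ | $(1,0,1)$; $(2,0,2)$ | $(1^{[n]})$ |
| $\mathrm{SU}(p,n)$, $p>n$ | $(2,p-n,1)$ | $(2^{[n]})$ |
| $\mathrm{Sp}(p,n)$, $p\ge n$ | $(4,2p-2n,3)$ | $(2^{[n]})$ |
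| (H) $\mathrm{SU}(n,n)$; $\mathrm{SO}^*(4n)$; $\mathrm{SO}^*(4n+2)$; $E_{6(-14)}$; $E_{7(-25)}$ | $(2,0,1)$; $(4,0,1)$; $(4,2,1)$; $(6,4,1)$; $(8,0,1)$ | $(a^{[n-2]},b+2,0)$ |
| (Q) $F_{4(4)}$ | $a=1$ | $(2,1,1,0)$ |
| (Q) $E_{6(2)}$; $E_{7(-5)}$; $E_{8(-24)}$ | $a=2;4;8$ | $(a+1,1,1,1)$ |
| $F_4(\mathbb C)$ | | $(3,2,1,0)$ |
| $G_{2(2)}$; $G_2(\mathbb C)$ | | $\theta$; $\frac43\theta$ |
| $\mathrm{Sp}(p,1)$, $p\ge2$; $F_{4(-20)}$ | | $\theta$; $3\theta$ |

Here $n\ge2$ except in the last row. The table lists all $G$ with property (T).

Put $\kappa=|\rho+\lambda_G|$, and let $d_G$ be the number of indivisible positive roots orthogonal to $\lambda_G$. By (F2) below and Laplace's method,
$$I(r):=\int_{B_r}\Phi\asymp r^{\frac{n-1}2+d_G}e^{\kappa r},\qquad V(r)\asymp r^{\frac{n-1}2}e^{2|\rho|r}.$$

**Theorem A.** *Let $G$ have property (T). Every invariant locally square-integrable random measure on $X$ satisfies*
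$$\mathrm{NV}(r)=\sigma(\{1\})\,V(r)^2+\big(\sigma(\{\Phi\})+o(1)\big)\,I(r)^2\qquad(r\to\infty).$$
*There is a mixing simple point process with $\mathrm{NV}(r)\ge I(r)^2$ for all $r$. Consequently, $\mathrm{NV}(r)=o(V(r)^{2-\delta})$ holds for all ergodic $\xi$ if and only if $\delta<2-\kappa/|\rho|$.*

For $\mathrm{SL}_3(\mathbb R)$ the maximal order is $V^{3/2}(\log V)^{1/4}$. On the Siegel space of genus $n$ the optimal exponent $\kappa/|\rho|$ is $\sqrt{(4n-2)/(n+1)}$.

**Theorem B.** *The function $\Phi$ is positive definite, and every nonconstant positive definite spherical function $\varphi$ satisfies $|\varphi|\le\Phi$ on $G$.*

To my knowledge Theorem A is new for every higher rank group, and Theorem B is new in this generality. Several rows of the table are known, or follow from the works above or from known unitary duals. I quote Theorem B for rank one and for type $G_2$. In all other cases the inequality is proved here, in Sections 3–5. Section 6 proves positive definiteness, and Section 7 proves Theorem A.

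## 2. Preliminaries

Call $\lambda$ *unitary* if $\varphi_\lambda$ is positive definite. Write $\lambda\preceq\mu$ if $\lambda\le\mu$ on $\mathfrak a^+$. We use standard spherical analysis [H] and the following facts.

**(F1)** We have $|\varphi_\lambda|\le\varphi_{\operatorname{Re}\lambda}$, $|\nabla\varphi_\lambda|\le|\lambda-\rho|\varphi_{\operatorname{Re}\lambda}$ and $\Delta\varphi_\lambda=(\langle\lambda,\lambda\rangle-|\rho|^2)\varphi_\lambda$. Convexity and $W$-invariance in $\lambda$ give $\varphi_\lambda\le\varphi_\mu$ for real dominant $\lambda\preceq\mu$. A unitary $\lambda$ has $\operatorname{Re}\lambda\in\operatorname{conv}(W\rho)$ and $\operatorname{Re}\lambda\perp\operatorname{Im}\lambda$.

**(F2)** [NPP] For real dominant $\lambda$ and $H\in\mathfrak a^+$,
$$\varphi_\lambda(e^H)\asymp e^{(\lambda-\rho)(H)}\prod_\gamma(1+\gamma(H)),$$
where $\gamma$ runs over the indivisible positive roots orthogonal to $\lambda$.

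**(F3)** [Kn, Theorem 16.10] If $\lambda$ is unitary and not real, its representation is unitarily induced from a proper parabolic subgroup. The inducing representation is a unitary one with parameter $\operatorname{Re}\lambda$, twisted by $e^{i\operatorname{Im}\lambda}$. Omitting the twist shows that $\operatorname{Re}\lambda$ is unitary and not in $W\rho$.

By (F1) and (F3), Theorem B reduces to the following statement.

$(*)$ *$\lambda_G$ is the $\preceq$-largest real dominant unitary parameter other than $\rho$.*

**(F4)** Statement $(*)$ is contained in the classifications of Kostant [Ko] for rank one, Duflo [D] for $G_2(\mathbb C)$, and Vogan [V] for $G_{2(2)}$.

**(F5)** If $G$ is complex and not of type $A$, or split of type $D$ or $E$, then $\lambda_G$ is unitary. It is the parameter of the spherical minimal representation [Hu, KS], as given by Joseph's infinitesimal character [J].

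**(F6)** Let $G$ be Hermitian, in coordinates with $c=1$. Write
$$\prod_{i=1}^n(t-\lambda_i^2)=\sum_{k=0}^nE_k(\lambda)\prod_{j>k}(t-\rho_j^2).$$
Then $E_k(\lambda)\ge0$ for unitary $\lambda$. Indeed, $E_k$ is $W$-invariant of degree $2k$ and vanishes when $\lambda_j=\rho_j$ for all $j\ge k$. So, up to normalisation, it is Okounkov's interpolation polynomial for the partition $1^{[k]}$. Sahi and Zhang [SZ] identify it with the eigenvalue of a nonnegative Shimura operator.

The next lemma uses the spectral radius idea of [CHH].

**Lemma 1.** *Suppose $-1\in W$, and let $\nu\ne0$ be real and dominant. If a continuous positive definite bi-$K$-invariant function $\psi>0$ satisfies $\psi(e^H)=e^{(\nu-\rho)(H)+o(|H|)}$ on $\mathfrak a^+$, then $\nu$ is unitary.*

*Proof.* Write $\psi=\int\varphi_\lambda\,d\tau(\lambda)$ by the Bochner–Godement theorem. By (F2), $\varphi_{(1-\varepsilon)\nu}\ll\psi\ll\varphi_{(1+\varepsilon)\nu}$ for small $\varepsilon>0$.

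Integrating against convolution powers of the uniform measure on $KgK$ gives $\int\varphi_\lambda(g)^{2k}d\tau\ll\varphi_{(1+\varepsilon)\nu}(g)^{2k}$, uniformly in $k$. Here $\varphi_\lambda$ is real because $-1\in W$. Hence $|\varphi_\lambda|\le\varphi_\nu$ on $\operatorname{supp}\tau$.

Integrating against the heat kernel $h_t$ gives $\int e^{t\langle\lambda,\lambda\rangle}d\tau\gg e^{t(1-\varepsilon)^2|\nu|^2}$. Since $\operatorname{Re}\lambda$ is bounded, some $\lambda\in\operatorname{supp}\tau$ has $\langle\lambda,\lambda\rangle\ge|\nu|^2$. Then $\int h_1(\varphi_\nu-\varphi_\lambda)\le0$, which forces $\varphi_\lambda=\varphi_\nu$. ∎

## 3. An inequality on the walls

In Sections 3 and 5, $n\ge2$ and $\Sigma$ is not of type $G_2$. Fix a real dominant unitary $\lambda\neq\rho$. Put $\eta=\rho-\lambda$ and $\varphi=\varphi_\lambda=\langle\pi(\cdot)v,v\rangle$. By (F2) and the Howe–Moore theorem, $\eta>0$ on $\mathfrak a^+\setminus\{0\}$.

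For a simple root $\alpha_j$, let $\beta_j=2\alpha_j$ if this is a root, and $\beta_j=\alpha_j$ otherwise. Define
$$\chi_j=\frac14\sum_{\gamma>0}m_\gamma\,|\langle\gamma,\beta_j^\vee\rangle|\,\gamma .$$
Call $j$ *active* if $\langle\eta,\beta_j^\vee\rangle\notin\{0,-2,-4,\dots\}$. Some index is active, since $\eta$ is a positive combination of the simple roots.

**Proposition 2.** *If $j$ is active, then $\eta\ge\chi_j$ on $\mathfrak a^+\cap\ker\alpha_j$.*

Obtaining decay from Heisenberg subgroups goes back to Howe and is used in [L, LZ, LS]. Here it is combined with a limit taken along a wall.

*Proof.* Write $\beta=\beta_j$. By continuity we may take $H\in\mathfrak a^+$ on which $\alpha_j$ is the only vanishing simple root. Put $g_t=e^{tH}$.

Grade $\mathfrak g=\bigoplus_{|i|\le2}\mathfrak g_i$ by $\beta^\vee$. Put $U=\exp(\mathfrak g_1+\mathfrak g_2)$ and $\mathfrak z=\mathfrak g_2$. The sign of $\operatorname{ad}H$ splits $\mathfrak z=\mathfrak z_-\oplus\mathfrak g_\beta\oplus\mathfrak z_+$. If $T_i$ denotes the trace of $|\operatorname{ad}H|$ on $\mathfrak g_i$, then $\chi_j(H)=T_1/4+T_2/2$. Let $E$ be the projection-valued measure of $\pi|_{\exp\mathfrak z}$ on $\mathfrak z^*$. It commutes with $\pi(U)$.

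*Step 1: a nonzero frequency survives in the limit.* Define functions on $\mathfrak z$ by
$$P_t(z_-,z_0,z_+)=\varphi(e^{z_-+z_0}g_te^{z_+})/\varphi(g_t).$$
By (F1), $\log\varphi(g^{-1}g')$ is Lipschitz in $gK$ and in $g'K$. So the $P_t$ are uniformly polynomially bounded and locally equicontinuous. Pass to a sequence $t\to\infty$ along which $P_t\to P$.

For large $z_0$ we have $e^{z_0}=k\,e^{s\beta^\vee}k'$, where $k,k'\in K$ commute with $g_t$ and $s=\log|z_0|+O(1)$. Thus (F2) gives
$$P(0,z_0,0)\asymp|z_0|^{-\langle\eta,\beta^\vee\rangle}(\log|z_0|)^{\epsilon}\quad\text{for some }\epsilon\in\{0,1\}.$$
Since $j$ is active, this positive function is not a polynomial. Hence the tempered distribution $\hat P$ is not supported in $\{\psi_0=0\}$, where we write $\psi=(\psi_-,\psi_0,\psi_+)\in\mathfrak z^*$.

Choose $\phi\in C_c^\infty(\{\psi_0\ne0\})$ with $\hat P(\phi)\ne0$, and put $\phi_t(\psi)=\phi(\psi_-,\psi_0,\psi_+\circ\operatorname{Ad}g_t)$. The convergence $\hat P_t(\phi)\to\hat P(\phi)$ gives, along our sequence,
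$$e^{-t\eta(H)}\ll\varphi(g_t)\ll|\langle\phi_t(E)\pi(g_t)v,v\rangle|. \tag{2}$$

*Step 2: these frequencies are regular.* Let $\mathcal O$ be the set of $\psi$ such that $\mathfrak g_0\cdot\psi=\mathfrak z^*$ and $\psi([\cdot,\cdot])$ is nondegenerate on $\mathfrak g_1$. It is open and $g_t$-invariant. By $\mathfrak{sl}_2$-theory it contains $(0,\psi_0,0)$ whenever $\psi_0\ne0$. It therefore contains $(\psi_-,\psi_0,0)$ and $(0,\psi_0,\psi_+)$ as well.

Put $S_t=\operatorname{supp}\phi_t$ and $S_t'=S_t\circ\operatorname{Ad}g_t$. For large $t$ both lie in a fixed compact set $S\subset\mathcal O$. Their Lebesgue measures satisfy $|S_t||S_t'|\ll e^{-tT_2}$.

If $u$ is a smooth vector, all iterated $\mathfrak g_0$-derivatives of the measure $\|E(\cdot)u\|^2$ are finite measures. These vector fields span the tangent spaces of $\mathcal O$, so the measure has a smooth density there. Thus, for smooth $u,u'$,
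$$\|E(S_t')u\|\,\|E(S_t)u'\|\ll e^{-tT_2/2}. \tag{3}$$

*Step 3: the Heisenberg part.* For $F\in C_c(U)$ and $x\in\mathfrak g_1$ put $\bar F(x)=\int_{\mathfrak z}|F(e^{x+z})|\,dz$. Over $S$, the representation of $U$ is a direct integral of multiples of Schrödinger representations. Their Hilbert–Schmidt formula gives $\|\pi(F)E(S)\|\ll\|\bar F\|_2$.

Let $f,f'\in C_c^\infty(U)$. Define $F_t$ as the convolution of $f'^*$ with the $g_t$-conjugate of the measure $f$, so that $\pi(F_t)=\pi(f')^*\pi(g_t)\pi(f)\pi(g_t)^{-1}$. Then $\|\bar F_t\|_1\ll1$. The positive eigenvalues of $\operatorname{ad}H$ on $\mathfrak g_1$ sum to $T_1/2$, because $H$ preserves a symplectic form there. Hence $\|\bar F_t\|_\infty\ll e^{-tT_1/2}$, and
$$\|\pi(F_t)E(S)\|\ll e^{-tT_1/4}. \tag{4}$$

By the Dixmier–Malliavin theorem for $U$ acting on the $G$-smooth vectors, $v$ is a finite sum of vectors $\pi(f)u$ with $u$ smooth. Also $E(S_t)\pi(g_t)=\pi(g_t)E(S'_t)$. So (3) and (4) bound the right side of (2) by $O(e^{-t\chi_j(H)})$. ∎

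## 4. An interlacing property

Four families of groups need an additional argument. It is in the spirit of Barbasch's small $K$-types and of the Hermite–Biehler theorem.

**Lemma 3.** *Let $\lambda$ be a real unitary parameter of $\mathrm{SO}(p,n)$ (with $a=1$) or $\mathrm{SU}(p,n)$ (with $a=2$), where $p>n\ge2$. Put*
$$N_\lambda(u)=\#\{(i,\pm):|u\pm\lambda_i|<a/2\}.$$
*Then, ignoring the interval endpoints, $\lfloor N_\lambda/2\rfloor$ is nonincreasing on $(0,\infty)$.*

*Proof.* We may work with $\mathrm O(p,n)$ or $\mathrm U(p,n)$, which have the same spherical functions. Use the invariant form $\frac12\operatorname{Re}\operatorname{tr}(XY)$. Let $F=F_p\oplus F_n$ be the standard complex representation and $\mathcal I$ the spherical principal series with parameter $\lambda$. The operator
$$\Omega=\tfrac12(\mathrm{Cas}_{\mathcal I\otimes F}-\mathrm{Cas}_{\mathcal I}-\mathrm{Cas}_F)=\Omega_{\mathfrak k}+\Omega_{\mathfrak p}$$
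acts on $\mathcal M_+\oplus\mathcal M_-$, where
$$\mathcal M_+=\operatorname{Hom}_K(F_n,\mathcal I\otimes F_n),\qquad\mathcal M_-=\operatorname{Hom}_K(F_n,\mathcal I\otimes F_p).$$

Under $M=Z_K(\mathfrak a)$, the space $F_n$ is a sum of $n$ distinct characters $\delta_i$. So $\dim\mathcal M_\pm=n$. In the usual filtration of $\mathcal I\otimes F$ by principal series, $F_n$ occurs once in each series with parameter $(\delta_i,\lambda\pm e_i)$ and nowhere else. After subtracting a constant, $\Omega$ therefore has characteristic polynomial $Q(z)=\prod_i(z^2-\lambda_i^2)$.

The operator $\Omega_{\mathfrak p}$ interchanges $\mathcal M_+$ and $\mathcal M_-$. Only the $K$-type $F_n\otimes F_p^*$ of $\mathcal I$ contributes to $\mathcal M_-$. Two $K$-types contribute to $\mathcal M_+$: the trivial one, once, and the traceless symmetric or Hermitian $n\times n$ matrices, with Casimir eigenvalue $2an$. (In the orthogonal case $\Lambda^2F_n$ has no $M$-fixed vector.) So the shifted operator has the form
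$$\begin{pmatrix}k_1+an\Pi&A\\ B&k_2\end{pmatrix},$$
where $k_1,k_2$ are real scalars and $\Pi$ is the rank one projection for the trivial $K$-type. Its trace is zero, so $k_1+k_2=-a$.

Put $k=k_2+a/2$ and $m(t)=\operatorname{tr}\big(\Pi(t-k^2-AB)^{-1}\big)$. Taking a Schur complement gives
$$Q(u-a/2)=\det(u^2-k^2-AB)\,\big(1-an(u-k)m(u^2)\big).$$
Since $Q$ is even,
$$R(u):=\frac{Q(u+a/2)}{Q(u-a/2)}=\frac{h(u)+u}{h(u)-u},\qquad h(u)=k+\frac1{an\,m(u^2)}.$$

Each moment $\operatorname{tr}\Pi(AB)^l$ is the spherical matrix coefficient of an element of $U(\mathfrak g)$. It can therefore be computed in the unitary representation attached to $\lambda$, where $\Omega_{\mathfrak p}^2$ is symmetric. Thus $m(t)=\sum w_i/(t-t_i)$ with $w_i>0$ and $t_i$ real. It follows that $h'(u)>0$ wherever $u>0$ and $h(u)$ is finite.

The sign of $R$ is $(-1)^{N_\lambda}$, and the jump of $N_\lambda$ at $u$ is the order of $R$ at $u$. At a zero $u>0$ of $R$ we have $h(u)=-u$ and $R'(u)=-(h'(u)+1)/(2u)<0$. Hence every upward jump of $N_\lambda$ has size one and starts from an even value. ∎

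## 5. Proof that $\eta\succeq\eta_G$

Let $H_k$ span the edge of $\mathfrak a^+$ on which $\alpha_k\ne0$. We must show $\eta(H_k)\ge\eta_G(H_k)$ for all $k$.

**Lemma 4.** *If $\eta_G$ is dominant and $\chi_j(H_k)\ge\eta_G(H_k)$ for all $j\ne k$, then $\eta\succeq\eta_G$.*

*Proof.* Suppose $\zeta=\eta_G-\eta$ has $\zeta(H_k)>0$. By Proposition 2 no $j\ne k$ is active, so $\langle\zeta,\alpha_j\rangle\ge0$ for $j\ne k$. Moreover $k$ must be active. Hence $\zeta=t\alpha_k-\mu$, where $t>0$ and $\mu$ is a nonnegative combination of the other simple roots. Then $0\le\langle\zeta,\mu\rangle\le-|\mu|^2$, so $\mu=0$. This gives $\langle\zeta,\alpha_j\rangle<0$ for a neighbour $j$ of $k$, a contradiction. ∎

### Type $A_n$

Take the $H_k$ to be the fundamental coweights. Then $\chi_j(H_k)$ equals $mk/2$ for $k<j$ and $m(n+1-k)/2$ for $k>j$. The value $\eta_G(H_k)$ is the smaller of these two numbers, so Lemma 4 applies.

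### Types $D$ and $E$

By scaling take $m=1$, and label the branch node $0$. Applying simple reflections to the sum defining $\chi_j$ gives
$$\langle\chi_j,\alpha_j^\vee\rangle=1,\qquad\langle\chi_j,\alpha_i^\vee\rangle=0\quad\text{if }\alpha_i\perp\alpha_j. \tag{5}$$

Let $i,i'$ be two neighbours of $0$. The roots in the $A_3$-subsystem on $i,0,i'$ contribute $\frac12\alpha_i+\alpha_0+\frac12\alpha_{i'}$ to $\chi_0$. The rest of the sum is fixed by the reflections in $\alpha_0$ and in $\alpha_i+\alpha_0+\alpha_{i'}$. So $\chi_0\perp\alpha_i+\alpha_{i'}$. As there are three neighbours, $\chi_0=\omega_0$.

Number an arm of the diagram $0,1,2,\dots$. For $k\ne d,d+1$, the roots $\alpha_d$ and $\alpha_{d+1}$ are conjugate under the stabiliser of $H_k$, so $\chi_d(H_k)=\chi_{d+1}(H_k)$. Thus $\chi_{d+1}-\chi_d$ is a combination of $\alpha_d$ and $\alpha_{d+1}$, and (5) determines it. By induction,
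$$\chi_d=\omega_0+\sum_{0<i<d}i\alpha_i+\frac d2\alpha_d\succeq\omega_0 .$$
Lemma 4 applies.

### Types $B$, $C$ and $BC$

Write $\eta=(y_1,\dots,y_n)$, take $H_k=(1^{[k]},0^{[n-k]})$, and put $\Lambda=a(n-2)+b+2c$. Direct evaluation gives:

- For $j<n$, $\chi_j(H_k)=ak$ if $k<j$, and $\chi_j(H_k)=\Lambda$ if $k>j$.
- For $k<n$, $\chi_n(H_k)=ak$ if $c=0$, and $\chi_n(H_k)=ak/2$ if $c>0$.

Let $a'=a$ if $c\le1$, and $a'=a/2$ if $c\ge2$. We claim that $y_1\ge a'$ or $y_2\le0$. Suppose $c\ne1$. An active $j\ge2$ gives the first alternative, and if there is none then $y_2\le\dots\le y_n\le0$. Suppose $c=1$. Then (F6) at $t=\rho_2^2$ gives $\prod_i(\rho_2^2-\lambda_i^2)\ge0$. Hence $\lambda_1\le\rho_2=\rho_1-a$ or $\lambda_2\ge\rho_2$, as claimed.

If $y_2\le0$, then $1$ is active because $y_1>0$, and so $y_1\ge\eta(H_2)\ge\Lambda$. Thus $y_1\ge\min(a',\Lambda)$ in every case.

Now fix $k$. If some $j<k$ is active, then $\eta(H_k)\ge\Lambda$. Otherwise $y_1\le\dots\le y_k$. Therefore
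$$\eta(H_k)\ge\min(a'k,\Lambda). \tag{6}$$
The right side equals $\eta_G(H_k)$, except for $\mathrm{SO}(p,n)$ with $p-n\le3$ and for $\mathrm{SU}(n+1,n)$.

Consider these four families. We may omit $\mathrm{SO}(3,2)$, which is locally $\mathrm{Sp}_4(\mathbb R)$. Then (6) gives $y_1\ge a$. Rescale so that $a=1$, and put $x=\rho_1-1\in\{n-\frac32,n-1,n-\frac12\}$. We have $\lambda_1\le x$, and $\lambda_G$ is $W$-conjugate to $(x,x-1,\dots,x-n+1)$.

Put $T_\lambda(s)=\int_s^\infty N_\lambda$, so that $T_\lambda(0)=n$. By Lemma 3, either $N_\lambda\ge2$ on $(0,s)$ or $N_\lambda\le1$ on $(s,\infty)$. Hence
$$T_\lambda(s)\le\max(n-2s,\;x+\tfrac12-s,\;0)=T_{\lambda_G}(s).$$
For $y\ge0$ we have $\sum_i(\lambda_i-y)_+=\sum_{l\ge0}T_\lambda(y+\frac12+l)$. So $\lambda$ is weakly majorised by $\lambda_G$, which means $\lambda\preceq\lambda_G$.

### Type $F_4$

Take the simple roots $e_2-e_3$, $e_3-e_4$, $e_4$, $\frac12(e_1-e_2-e_3-e_4)$, in this order. For the real forms, whose long roots have multiplicity one, the values $\chi_j(H_k)$ with $k\neq j$ are as follows.

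| | $H_1=(1,1,0,0)$ | $H_2=(2,1,1,0)$ | $H_3=(3,1,1,1)$ | $H_4=(1,0,0,0)$ |
|---|---|---|---|---|
| $j=1,2$ | $2+a/2$ | $3+3a/2$ | $4+2a$ | $1+a/2$ |
| $j=3,4$ | $a+2$ | $2a+4$ | $3a+6$ | $a+1$ |

For $F_4(\mathbb C)$, put $a=1$ and double the entries. The first row then equals $\eta_G(H_k)$ and the second is larger, so Lemma 4 applies.

For the real forms the second row is at least $\eta_G(H_k)$. Write $\eta=(y_1,\dots,y_4)$. Dominance of $\lambda$ gives $y_2\le y_3+1$ and $y_3\le y_4+1$.

- If $3$ and $4$ are both active, Proposition 2 gives all four inequalities.
- If $3$ is active and $4$ is not, only $H_3$ remains. Here $y_1\le y_2+y_3+y_4$, so $\eta(H_3)\ge4y_1\ge4a+4\ge\eta_G(H_3)$.
- If $4$ is active and $3$ is not, only $H_4$ remains. Here $y_4\le0$, so $3y_1+3\ge\eta(H_3)\ge3a+6$, and $y_1\ge a+1$.

Finally suppose that neither is active. Then $1$ or $2$ is active, so
$$1<y_1\le\langle\eta,\alpha_4^\vee\rangle+3+3y_4 .$$
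Both $\langle\eta,\alpha_4^\vee\rangle$ and $2y_4$ lie in $\{0,-2,\dots\}$, so both vanish. Thus $\eta=(s+2t,s+t,t,0)$ with $s,t\le1$.

Let $L$ be the subgroup with roots $\pm e_i\pm e_j,\pm e_i$. It is locally $\mathrm{SO}(4+a,4)$. Its chamber is covered by the images of $\mathfrak a^+$ under the group generated by the reflections in $\alpha_3$ and $\alpha_4$, and this group fixes $\eta$. By (F2), Lemma 1 applies to $\varphi|_L$. It shows that $\nu=\rho_L-\eta$ is unitary for $L$. The successive differences of $\nu$ are $1-t,\,1-s,\,1-t$, and $\nu_4=a/2$.

We apply Lemma 3 to $L$, with intervals of length one. If $a\ge2$ or $t<1$, then $N_\nu\le1$ near $0$, hence everywhere. This forces $s,t\le0$, contradicting $y_1>0$. So $a=t=1$ and $\nu=(\frac32-s,\frac32-s,\frac12,\frac12)$. Lemma 3 now forces $s\ge0$, and $\eta\succeq(2,1,1,0)$. ∎

## 6. Proof that $\lambda_G$ is unitary

In type $A_n$ and for $\mathrm{Sp}_{2n}(\mathbb R)$, the parameter $\lambda_G$ is conjugate to the half-sum for the Levi subgroup of type $A_{n-1}$ or $C_{n-1}$. It therefore occurs in the representation unitarily induced from the trivial one.

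For three further families, restrict the function $\Phi$ of the larger group along
$$\mathrm{SO}(p,n)\subset\mathrm{SO}(p,p),\qquad\mathrm{SU}(p,n)\subset\mathrm{SU}(p,p),\qquad\mathrm{Sp}(p,n)\subset\mathrm{Sp}_{2(p+n)}(\mathbb C).$$
The exponents $(1^{[p-2]},0,0)$, $(2^{[p-1]},0)$ and $(1^{[p+n]})$ restrict to $\eta_G$. (In the last embedding each coordinate is repeated twice.) So (F2) and Lemma 1 apply.

In view of (F4) and (F5), only the groups marked (H) and (Q) remain. For them $\lambda_G$ belongs to the Heisenberg degenerate principal series, whose unitarity is studied in [Z1, Z2, FWZ]. We give a direct proof by a Casimir induction of Parthasarathy type.

### Notation

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $\mathfrak k=\mathfrak k_1\oplus\mathfrak k_2$, with $\mathfrak k_1=\mathfrak u(1)$ in case (H) and $\mathfrak k_1=\mathfrak{su}(2)$ in case (Q). Normalise the invariant form by $|\theta|^2=2$. Let the Casimir of $\mathfrak g$ act on $\mathfrak g$ by $2h$, and let the Casimir $C_j\ge0$ of $\mathfrak k_j$ act on $\mathfrak k_j$ by $2h_j$. Then $C=C_1+C_2$ acts on $\mathfrak p$ by $h$, and $\langle\rho,\theta\rangle=h-1$.

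| | $\mathrm{SU}(n,n)$ | $\mathrm{SO}^*(2m)$ | $E_{6(-14)}$ | $E_{7(-25)}$ | (Q) |
|---|---|---|---|---|---|
| $(h,h_1,h_2)$ | $(2n,0,n)$ | $(2m-2,0,m)$ | $(12,0,8)$ | $(18,0,12)$ | $(3a+6,2,2a+2)$ |

Put $\nu=h-h_1-h_2-1$, so that $h_1\le\nu<h_2$. The parameter $\rho-\nu\theta$ equals $(a-1,\rho_2,\dots,\rho_n)$ in case (H), and $(2+\frac{3a}2,1-\frac a2,1+\frac a2,\frac a2)$ in case (Q). In both cases it is conjugate to $\lambda_G$.

We use the standard decomposition
$$S^2\mathfrak p_{\mathbb C}=\mathbb C\oplus(\mathfrak k_1\otimes\mathfrak k_2)_{\mathbb C}\oplus S_0\oplus S_1\oplus S_2 .$$
Here $S_2$ is the sum of the Cartan squares of the irreducible summands of $\mathfrak p_{\mathbb C}$.

- In case (H), $S_1$ is the Cartan product of $\mathfrak p^+$ and $\mathfrak p^-$, and $S_0$ is the complement of $S_2$ in $S^2\mathfrak p^+\oplus S^2\mathfrak p^-$.
- In case (Q), $\mathfrak p_{\mathbb C}=\mathbb C^2\otimes F$, $S_1=\Lambda^2\mathbb C^2\otimes\Lambda_0^2F$, and $S_0=0$.

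The polarised Casimir $\Omega=\frac12(C-C\otimes1-1\otimes C)$ equals $h_1+h_2-h=-\nu-1$ on $\mathfrak k_1\otimes\mathfrak k_2$. From the highest weights, it equals $2$ on $S_2$ and $-h_1$ on $S_1$.

### Step 1: quadratic relations

Let $e\in\mathfrak g_\theta$ be a unit vector. Put $H=\theta^\vee$ and $H'=e-\vartheta e$, where $\vartheta$ is the Cartan involution. The function $v(x)=\|x\|^{-\nu}$ on $\operatorname{Ad}(G)e$ generates a $(\mathfrak g,K)$-module. Its irreducible spherical quotient $\mathcal V$ has parameter $\lambda_G$.

For $X\in\mathfrak p$, differentiation gives
$$(X^2v)(e)=\nu(\nu+2)\langle X,H\rangle^2-2\nu\|[X,e]\|^2=\nu^2\langle X,H\rangle^2+\nu\langle X,H'\rangle^2-\nu\|[X,H]\|^2 .$$
The second equality is checked on the eigenspaces of $(\operatorname{ad}H)^2$. As a tensor, this quadratic form is
$$\nu(\nu+1+\Omega)(H\otimes H)-\nu\operatorname{Re}\,(H+iH')^{\otimes2}.$$
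The vectors $H\pm iH'$ are long noncompact root vectors, so their squares lie in $S_2$. In case (H), one lies in $\mathfrak p^+$ and the other in $\mathfrak p^-$. The tensor is therefore orthogonal to $\mathfrak k_1\otimes\mathfrak k_2$ and to $S_0$. Since $\operatorname{Ad}(G)e=\mathbb R_{>0}\operatorname{Ad}(K)e$, both of these $K$-modules annihilate $v$.

### Step 2: a grading

Let $\Gamma$ be the multiple of $C_1$ that acts on $\mathfrak p$ by $h_1+1$. The operator $C_1$ acts on $\mathfrak p$ by $2h/\dim\mathfrak p\le1$ in case (H), and by $3/2$ in case (Q). So
$$C':=C-\Gamma=C_2-tC_1\quad\text{with }t\ge0.$$
The polarisation of $\Gamma$ is $1$ on $S_2$ and $-h_1-1$ on $S_1$. Hence the polarisation of $C'$ is $1$ on $S_1\oplus S_2$.

Filter $\mathcal V$ by the subspaces $U_d(\mathfrak g)v$. By Step 1, the dual of the $d$-th graded piece consists of symmetric tensors in which every pair of slots lies in $S_1\oplus S_2$. So $C'$ acts on that piece by
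$$f(d)=d(h-h_1-1)+d(d-1).$$
These numbers are distinct, so $\mathcal V=\bigoplus_d\mathcal V_d$, where $\mathcal V_d$ is the $f(d)$-eigenspace.

Since $\lambda_G$ is real and $-1\in W$, the module $\mathcal V$ has a nondegenerate invariant Hermitian form with $(v,v)=1$. The $\mathcal V_d$ are mutually orthogonal. Together with the parity given by $\vartheta$, this shows $\mathfrak p\mathcal V_d\subset\mathcal V_{d-1}\oplus\mathcal V_{d+1}$.

### Step 3: positivity

Let $X_i$ be an orthonormal basis of $\mathfrak p$. The Casimir eigenvalue of $\mathcal V$ gives
$$T:=-\sum_iX_i^2=2\nu(h_1+h_2)+C.$$
For $Y\in\mathfrak k_j$ we have $\sum_iX_i[Y,X_i]=-(h-h_j)Y$. It follows that
$$-\sum_iX_i[C_j,X_i]=C_j(\mathfrak p)\,T+2(h-h_j)C_j,$$
where $C_j(\mathfrak p)$ is the eigenvalue of $C_j$ on $\mathfrak p$.

On $\mathcal V_d$ put $D=-\sum_iX_i\Pi_{d-1}X_i$, where $\Pi_{d-1}$ projects onto $\mathcal V_{d-1}$. Applying the last identity to $C'$ gives
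$$(f(d+1)-f(d))(T-D)-(f(d)-f(d-1))D=f(1)T+2(h-h_2)f(d)-2t(h_2-h_1)C_1 .$$
Substituting $C=f(d)+\Gamma$ and solving for $D$ yields
$$(2d+h-h_1-2)D=d\big[(d-1+\nu-h_1)(d-1+h_2-\nu)+\Gamma\big]+t(h_2-h_1)C_1 .$$
So for $d\ge1$, the operator $D$ is a positive scalar on each $K$-type of $\mathcal V_d$. (For $d=1$, use $\Gamma=h_1+1$.)

Since $(Dw,w)=\sum_i(\Pi_{d-1}X_iw,\Pi_{d-1}X_iw)$, induction on $d$ shows that the form is positive. Thus $\lambda_G$ is unitary. This completes the proof of $(*)$ and of Theorem B. ∎

## 7. Proof of Theorem A

The measure $\sigma$ is usually infinite, so Theorem B cannot simply be integrated. Two further estimates are needed.

In this section $c$ and $C$ denote positive constants. Let $\sigma'$ be $\sigma$ with its atom at $1$ removed, viewed as a $W$-invariant measure on parameters. By $(*)$ and (F3), it is carried by $\operatorname{Re}\lambda\in\mathcal C:=\operatorname{conv}(W\lambda_G)$.

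We write $\hat f(\lambda)=\int f\varphi_\lambda$, and $H_x\in\mathfrak a^+$ for the radial coordinate of $x\in X$. The radial volume density is $J(H)=\prod_{\gamma>0}(2\sinh\gamma(H))^{m_\gamma}\le e^{2\rho(H)}$. Harish-Chandra's function is denoted by $\mathbf c$.

**Lemma 5.** *For every $\varepsilon>0$ and all bounded $K$-invariant $f$ supported in $B_r$,*
$$\|\hat f\|_{L^2(\sigma')}\le C_{\xi,\varepsilon}\,e^{\varepsilon r}\,\big\|f\,e^{\lambda_G(H_x)}\big\|_{L^2(X)} .$$

*Proof.* Put $P(y)=\prod_{\gamma>0}(1+|\langle y,\gamma\rangle|)^{m_\gamma}$. We first show that
$$\sigma'\{|\operatorname{Im}\lambda-y|\le1\}\ll P(y). \tag{7}$$
Let $g$ be $K$-invariant and supported in $B_R$. Average over its translates centred in $B_1$. Invariance and Minkowski's inequality give
$$\mathbb E|\xi(g)|^2\le V(1)^{-1}\,\mathbb E\,\xi(B_{R+1})^2\,\|g\|_2^2 .$$

Choose a Euclidean Paley–Wiener function $q$ with $q(0)=1$ and $q\ge0$ on $i\mathfrak a^*$. Define $g_y$ by $\hat g_y(\lambda)=\sum_{w\in W}q(\delta(w\lambda-iy))$. We have $\hat g_y(iy)\ge1$, and the gradient of $\hat g_y$ on the tube over $\mathcal C$ is $O(\delta)$. So for a small fixed $\delta$, $|\hat g_y|\ge\frac12$ on the set in (7). By the spherical Paley–Wiener theorem, the $g_y$ are supported in a fixed ball. By Plancherel and $|\mathbf c(iy)|^{-2}\ll P(y)$, they satisfy $\|g_y\|_2^2\ll P(y)$. Now (1) gives (7).

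Put $\mu=\lambda_G+\varepsilon\rho$. Suppose first that $f$ is smooth and supported in $\{\mu(H_x)\le s\}$. By the Gindikin–Karpelevich formula, $1/\mathbf c$ is holomorphic and of polynomial growth where $\operatorname{Re}\lambda$ is dominant, and $|\mathbf c(\mu+iy)|^{-2}\asymp P(y)$. The function
$$A(t)=\int|(\hat f/\mathbf c)(t\mu+iy)|^2\,dy\qquad(t\ge0)$$
is log-convex by the three lines theorem. It is $O_f(e^{2ts})$, because the Abel transform of $f$ is smooth and supported in the convex hull of the Weyl orbits of the $H_x$, $x\in\operatorname{supp}f$. Hence $A(1)\le e^{2s}A(0)$. By Plancherel, this proves the case $\mu'=\mu$ of
$$\int|\hat f(\mu'+iy)|^2P(y)\,dy\ll e^{2s}\|f\|_2^2 . \tag{8}$$

By symmetry, (8) holds for $\mu'\in W\mu$. Apply log-convexity to $\hat f(\lambda)\prod_{\gamma>0}(R+\langle\lambda,\gamma\rangle)^{m_\gamma/2}$ with $R$ large. This extends (8) to $\operatorname{conv}(W\mu)$, which is a neighbourhood of $\mathcal C$. The sub-mean-value inequality, (7) and Fubini's theorem now give $\|\hat f\|_{L^2(\sigma')}\ll e^s\|f\|_2$.

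Mollification removes the smoothness assumption. Finally, split a general $f$ into the $O(1+r)$ layers $s-1<\mu(H_x)\le s$ and adjust $\varepsilon$. ∎

Put $F_r(\lambda)=\int_{B_r}\varphi_\lambda$.

**Lemma 6.** *For every $W$-invariant neighbourhood $\mathcal U$ of $W\lambda_G$ there is $c>0$ such that $|F_r(\lambda)|\ll e^{(\kappa-c)r}$, uniformly for unitary $\lambda\notin\mathcal U\cup W\rho$.*

*Proof.* For large $|\lambda|$, Green's formula and (F1) give
$$|F_r(\lambda)|\ll|\lambda|^{-1}\int_{\partial B_r}\Phi\ll|\lambda|^{-1}r^Ce^{\kappa r}.$$
So we may assume $|\lambda|\le e^{c_1r}$, with $c_1>0$ as small as we wish.

The maximum of $(\rho+\mu)(H)$ over $\mu\in\mathcal C$ and $|H|\le1$ is $\kappa$. It is attained only at $\mu=\lambda_G$ and at one point $H_0$ of the open chamber. Fix a compact neighbourhood $D$ of $H_0$ in the unit ball, contained in the open chamber. Up to $O(e^{(\kappa-c)r})$, we may replace $F_r$ by the entire function
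$$F^D_r(\lambda)=\int_{rD}\varphi_\lambda(e^H)J(H)\,dH .$$

We use Harish-Chandra's expansion [H, Chapter IV],
$$\varphi_z(e^H)=\sum_{w\in W}\mathbf c(wz)e^{(wz-\rho)(H)}\sum_{\mu}\Gamma_\mu(wz)e^{-\mu(H)}.$$
Here $\mu$ runs over the nonnegative integer combinations of simple roots, $\Gamma_0=1$, and
$$\langle\mu,\mu-2z\rangle\Gamma_\mu(z)=2\sum_{\gamma>0}m_\gamma\sum_{k\ge1}\langle\mu+\rho-2k\gamma-z,\gamma\rangle\Gamma_{\mu-2k\gamma}(z).$$
Only finitely many singular hyperplanes of these terms meet a tube with bounded base. At a fixed distance from them, $\mathbf c$ is bounded and $|\langle\mu,\mu-2z\rangle|\gg|\mu|^2$. The recursion then gives $|\Gamma_\mu|\le(C(1+|z|))^{\operatorname{ht}\mu}$.

Let $z$ be such a point, with $|z-\lambda|\le\varepsilon$. If $c_1$ is small, then on $rD$,
$$\varphi_zJ=\sum_w\mathbf c(wz)e^{(\rho+wz)(H)}\big(1+O(e^{-cr})\big),$$
with $c$ independent of $\varepsilon$. For small $\varepsilon$, the main terms can be integrated over the whole ball $|H|\le r$, again with error $O(e^{(\kappa-c)r})$. By rotation invariance and analytic continuation, $\int_{|H|\le r}e^{\zeta(H)}dH$ depends only on $\langle\zeta,\zeta\rangle$. Therefore
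$$|F_r^D(z)|\ll e^{(\kappa-c)r}+r^n\sum_we^{rp(wz)},\qquad p(z)=\big|\operatorname{Re}\sqrt{\langle\rho+z,\rho+z\rangle}\big|. \tag{9}$$

We claim that $p(z)\le\kappa-c$ uniformly, once $\varepsilon$ is small. Write $\rho+z=x+iy$. Then $p\le|x|$ and
$$\frac{p^2}{|x|^2}\Big(1-\frac{|x|^2-p^2}{|y|^2}\Big)=\cos^2\angle(x,y)\qquad(y\neq0).$$
Suppose $p\to\kappa$ along a sequence with $z-\lambda\to0$. Then $\operatorname{Re}\lambda\to\lambda_G$, and $|y|$ is bounded below because $\lambda\notin\mathcal U$. So the left side tends to $1$. But $\operatorname{Im}\lambda\perp\operatorname{Re}\lambda$, so $y$ becomes orthogonal to $\lambda_G$. Meanwhile $x\to\rho+\lambda_G$, which is not orthogonal to $\lambda_G$. This contradiction proves the claim.

Fix a complex direction transversal to all the singular hyperplanes. On the line through $\lambda$ in this direction, some circle about $\lambda$ of radius in $[\varepsilon/2,\varepsilon]$ keeps a distance from them that is bounded below independently of $\lambda$. Apply (9) on that circle and use the maximum principle. ∎

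### The asymptotic formula

By (1),
$$\mathrm{NV}(r)=\sigma(\{1\})V(r)^2+\int|F_r|^2\,d\sigma'.$$
Fix a compact $W$-invariant neighbourhood $\mathcal U$ of $W\lambda_G$. By Theorem B, the integral over $\mathcal U$ lies between $\sigma(\{\Phi\})I(r)^2$ and $\sigma'(\mathcal U)I(r)^2$.

For the complement, let $0<\delta<1$ and put $\phi=1_{B_\delta}/V(\delta)$ and $f=1_{B_r}-1_{B_r}*\phi$. Then $F_r=\hat f+F_r\hat\phi$. The function $f$ is bounded by $1$ and supported in the shell between radii $r-\delta$ and $r+\delta$. Also $\|\hat\phi\|_{L^2(\sigma)}\ll\delta^{-\dim X}$ by (1). Lemmas 5 and 6 give
$$\|F_r\|_{L^2(\mathcal U^c,\,\sigma')}\ll\delta^{1/2}e^{(\kappa+2\varepsilon)r}+\delta^{-\dim X}e^{(\kappa-c)r}.$$
Take $\delta=e^{-cr/(2\dim X)}$, and then $\varepsilon$ small. The right side is $o(I(r))$. Letting $\mathcal U$ shrink to $W\lambda_G$ proves the formula.

### An extremal point process

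By Theorem B there is a centred real Gaussian field $Y$ on $X$ with covariance $\Phi(x^{-1}y)$. It has a continuous version because $\Phi$ is smooth. Let $\xi$ be the associated log-Gaussian Cox process: given $Y$, it is Poisson with intensity $e^{Y_x-1/2}dx$. This process is simple, invariant and locally square-integrable.

The field $Y$ is mixing because $\Phi$ vanishes at infinity. By conditional independence on disjoint sets, $\xi$ is mixing too. Finally, the functional equation of $\Phi$ gives
$$\mathrm{NV}(r)=V(r)+\iint_{B_r^2}\big(e^{\Phi(x^{-1}y)}-1\big)\,dx\,dy\ \ge\ \iint_{B_r^2}\Phi(x^{-1}y)\,dx\,dy=I(r)^2 .$$
The last assertion of Theorem A follows from the orders of growth of $I$ and $V$. ∎
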